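# Polynomial and minimax rates for the base measure of a hierarchical Dirichlet process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $m$ groups of $n$ observations from a hierarchical Dirichlet process location mixture on a compact subset of $\mathbb R^d$, with concentration parameter $\alpha$. Nguyen (2016) proved posterior contraction for the base measure when $\alpha\le1$ and the true support is finite or geometrically sparse. For the Gaussian kernel his rate in $n$ is at best a power of $1/\log n$. We prove polynomial rates for every base measure and every $\alpha>0$. For smooth kernels and $n$ at most polynomial in $m$, we show that the minimax $W_1$ risk is $n^{-1/2}+m^{-1/\max(2,d+\alpha)}$ up to a factor $m^{o(1)}$. For the Gaussian kernel and $n$ between $1$ and an explicit power of $m$, we determine the minimax risk up to constants and show that the posterior attains it.

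## 1. Introduction

### 1.1 The model

Let $\Theta\subset\mathbb R^d$ be compact, let $f$ be a known probability density on $\mathbb R^d$, and write $f_\theta=f(\cdot-\theta)$. Fix $\alpha>0$. Given a probability measure $G\in\mathcal P(\Theta)$, the data $Y$ are generated by
$$Q_1,\dots,Q_m\overset{\rm iid}\sim \mathrm{DP}(\alpha G),\qquad Y_{i1},\dots,Y_{in}\mid Q_i\overset{\rm iid}\sim Q_i*f .$$
Let $P_G$ be the law of one group. The hierarchical Dirichlet process puts the prior $\Pi=\mathrm{DP}(\gamma H)$ on $G$. The posterior risk and the minimax risk are
$$\mathcal B(G_0)=E_{G_0}\int W_1(G,G_0)\,\Pi(dG\mid Y),\qquad \mathcal R(m,n)=\inf_{\tilde G}\sup_{G\in\mathcal P(\Theta)}E_GW_1(\tilde G,G).$$
A bound on $\mathcal B(G_0)$ is a posterior contraction rate, by Markov's inequality. Considering the posterior mean shows that $\sup_{G_0}\mathcal B(G_0)\ge\mathcal R(m,n)$.

All statements about the posterior assume the following two conditions, which are contained in (A1) and (A3) of [8]:

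- **(K)** $\mathrm{KL}(f_\theta\|f_{\theta'})\le C|\theta-\theta'|^p$ on $\Theta$, for some $p\ge1$.
- **(H)** $H(B(\theta,\delta))\ge c\delta^d$ for $\theta\in\Theta$ and $\delta\le1$.

All lower bounds assume that $\Theta$ has nonempty interior.

### 1.2 Previous results

The main theorem of Nguyen [8, Theorem 2.2] assumes that $\alpha\le1$, that $n\to\infty$, and that $G_0$ has finite, "supersparse" or "ordinary sparse" support. It gives the contraction rate $\varepsilon_{mn}+\Delta_n$, with the following values.

- In general $\varepsilon_{mn}=(n^{3d}\log(mn)/m)^{1/(2d+2)}$. With the nonparametric demixing rates of that paper, $\Delta_n\gtrsim n^{-1/(4d)}$.
- For the Gaussian kernel $\varepsilon_{mn}=(n^{2d}(\log m)^{2d+1}\log n/m)^{1/2}$. The term $\Delta_n$ is a power of $1/\log n$ for finite support, and a power of $1/\log\log n$ for ordinary sparse support.

That paper leaves open nonatomic $G_0$, fixed $n>1$, and minimax optimality.

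Sharper results have since been obtained for models with finitely many components [4, 12]; see the survey [9]. For Gaussian admixtures with a known number of atoms, V. Nguyen and Ho [7] obtain the rates $(mn)^{-1/2}$ for the atoms and $m^{-1/2}$ for the weights, up to logarithms.

When $n=1$ the problem is ordinary deconvolution. For Gaussian noise and $d=1$, Wu and Yang [13] found the minimax rate $\log\log m/\log m$. For finitely supported $G_0$, Ascolani [1] proved the pointwise posterior rate $m^{-1/2+o(1)}$.

To my knowledge, [8] remains the best result for the nonparametric base measure with growing groups.

### 1.3 New results

Throughout, $m\ge3$, $n\ge1$ and
$$D=\max(2,\,d+\alpha).$$
Constants $c,C$ may depend on the model, the prior and the constants in the hypotheses, but never on $m$ or $n$. Let $J(\delta)$ be the $\delta$-packing number of the support of $G_0$. "Gaussian" means standard Gaussian.

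**Theorem 1 (posterior, arbitrary base measure).** For every $G_0\in\mathcal P(\Theta)$ and every $K\in[1,\sqrt n]$,
$$\mathcal B(G_0)\le C\Big(\frac1K+\sqrt{\frac{\kappa\,K^{D-2}\log^3(eK)}{m}}\Big).\tag{1}$$
In particular, $\mathcal B(G_0)\le C\big(n^{-1/2}+(\kappa\log^3m/m)^{1/D}\big)$. Here $\kappa$ may be any of the following.

- (a) $\kappa=(mn)^{b/(b+p)}\log^{p/(b+p)}(mn)$, if $J(\delta)\le C\delta^{-b}$. This always holds with $b=d$.
- (b) $\kappa=\log^{1+b}(mn)$, if $J(\delta)\le C\log^b(e/\delta)$. This covers supersparse measures.
- (c) $\kappa=n^{d/2}\log^{d+1}(mn)$, if $f$ is Gaussian.

This improves both terms of Nguyen's bound. If $\alpha\le1$ then $D\le d+1$, and the choice $K=n^{1/(d+1)}$, $b=d$, $p=1$ gives
$$\mathcal B(G_0)\lesssim n^{-1/(d+1)}+\big(n^{2d}\log(mn)/m\big)^{1/(2d+2)}.$$
For the Gaussian kernel and $\alpha\le1$, the choice $K=\sqrt n$ gives
$$\mathcal B(G_0)\lesssim n^{-1/2}+\big(n^d\log^{d+1}(mn)/m\big)^{1/2}.$$
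Neither bound assumes anything about $G_0$.

**Theorem 2 (finite support).** If $G_0$ has finite support, of unknown size, then with $C$ depending on $G_0$,
$$\mathcal B(G_0)\le C\Big[\Big(\frac{\log(mn)}m\Big)^{1/2}+\frac1{\sqrt n}\Big(\frac{\log(mn)}m\Big)^{1/4}\Big].$$

This covers fixed $n$, and the rate is parametric up to the logarithm once $n\ge\sqrt m$. For $n=1$ and regular kernels, the rate in [1] is better.

The lower bound in the next theorem uses a condition satisfied by the Gaussian, logistic, Cauchy and Student kernels:

- **(S)** $f$ is positive and smooth, and $\int(\partial^\beta f)^2/f<\infty$ for every multi-index $\beta$.

**Theorem 3 (minimax exponent).** For every density $f$,
$$\mathcal R(m,n)\le C\big(n^{-1/2}+(\log^3m/m)^{1/D}\big).$$
Under (S), for all $A,\eta>0$ there is $c>0$ such that, whenever $n\le m^A$,
$$\mathcal R(m,n)\ge c\,m^{-\eta}\big(n^{-1/2}+m^{-1/D}\big).$$

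Thus the concentration parameter adds to the dimension. It also follows that the posterior rate in Theorem 1 has the minimax exponent whenever (S) holds and $\kappa n^{D/2}\le m$.

**Theorem 4 (Gaussian kernel, exact order).** Let $f$ be Gaussian, let $\eta>0$, and put
$$\rho_{m,n}=\frac{\log\big(1+\sqrt{(\log m)/n}\big)}{\log m}.$$

- (i) If $1\le n\le m^{2/D-\eta}$, then $\mathcal R(m,n)\asymp\rho_{m,n}$.
- (ii) If $1\le n\le m^{2/(D+d)-\eta}$, then $\sup_{G_0}\mathcal B(G_0)\asymp\rho_{m,n}$.

The rate is $\log\log m/\log m$ for each fixed $n$, and $(n\log m)^{-1/2}$ for $n\ge\log m$.

We do not claim that the posterior is minimax for all $n$. Beyond the stated ranges, the rate of Theorem 3 is attained by the estimator of Section 3.

## 2. Preliminaries

Write $\mu u=\mu(u)=\int u\,d\mu$, $e_\omega(\theta)=e^{i\omega\cdot\theta}$ and $\varphi_\mu(\omega)=\mu e_\omega$. Standard facts on Dirichlet processes can be found in [6], and the lemmas of Le Cam, Fano and Varshamov–Gilbert in [11].

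**Tables.** A group can be generated as follows. Draw a Chinese restaurant partition of $\{1,\dots,n\}$, whose law does not depend on $G$. Give each block ("table") an independent label $\theta\sim G$, and draw its observations from $f_\theta$. Let $n_t$ be the table sizes and $P_G^{(k)}=\int f_\theta^{\otimes k}G(d\theta)$. Revealing the partition gives, for $\Delta\in\{\mathrm{TV},\mathrm{KL}\}$,
$$\Delta(P_G,P_{G'})\le E\sum_t\Delta\big(P_G^{(n_t)},P_{G'}^{(n_t)}\big).\tag{2}$$

**The gamma process.** Let $\Gamma=\sum_j\xi_j\delta_{\theta_j}$, where the pairs $(\xi_j,\theta_j)$ form a Poisson process with intensity $\alpha\xi^{-1}e^{-\xi}d\xi\,G(d\theta)$. Then $Q=\Gamma/\Gamma(1)$ has law $\mathrm{DP}(\alpha G)$ and is independent of $\Gamma(1)\sim\mathrm{Gamma}(\alpha)$. For bounded complex $u$ with $\inf\operatorname{Re}u>-1$,
$$Ee^{-\Gamma u}=\exp\big(-\alpha\, G\log(1+u)\big).\tag{3}$$
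Integrating out $\Gamma(1)$ gives the Cifarelli–Regazzini identity [3]. With $w=Qe_\omega$ and $|s|<1$, it reads
$$A(s):=E(1-sw)^{-\alpha}=e^{-\alpha G\log(1-se_\omega)}=\exp\Big(\alpha\sum_{k\ge1}\varphi_G(k\omega)\frac{s^k}k\Big).\tag{4}$$
So the law of one low-frequency Fourier coefficient of $Q$ determines high-frequency coefficients of $G$. This lets us avoid deconvolution at high frequencies. Related Dirichlet moment identities are used for finite admixtures in [4, 7].

We also use the quasi-invariance of the gamma process, due to Tsilevich, Vershik and Yor [10]. Let $v>0$ be bounded and bounded away from zero. Let $\Phi\ge0$ be a functional of finite measures that is homogeneous of degree $-\alpha$. Then
$$E\Phi(vQ)=e^{-\alpha G\log v}\,E\Phi(Q).\tag{5}$$
Indeed, by (3), the law of $v\Gamma$ has density $\mu\mapsto e^{-\alpha G\log v}e^{-\mu(1/v-1)}$ with respect to the law of $\Gamma$. Apply this to the functional $\Phi(\mu)\,\mu(1/v)^\alpha$ and integrate out $\Gamma(1)$.

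**Smoothing.** Put $\|u\|_T^2=\int_{|\xi|\le T}|u(\xi)|^2(1+|\xi|^2)^{-1}d\xi$. For $G,G'\in\mathcal P(\Theta)$ and $T>0$,
$$W_1(G,G')\le C/T+C\|\varphi_G-\varphi_{G'}\|_T.\tag{6}$$
To see this, take a 1-Lipschitz function on $\Theta$ that vanishes at some point. Extend it to $\mathbb R^d$ with Lipschitz constant and $H^1$ norm at most $C$. Convolve it with a probability density that has first absolute moment $C/T$ and Fourier transform supported in $\{|\xi|\le T\}$. This changes the function by at most $C/T$. Fourier inversion, Cauchy–Schwarz and Kantorovich duality give (6).

**Gaussian moment comparison** (as in [13]). Let $\phi$ be the standard Gaussian density. For a compactly supported signed measure $\lambda$, define
$$\|\lambda\|_*^2=\int\frac{(\lambda*\phi)^2}{\phi}=\iint e^{x\cdot y}\,d\lambda(x)\,d\lambda(y).$$
Then $\|\lambda*\phi\|_1\le\|\lambda\|_*$, and $\|\delta_x-\delta_y\|_*\le C_R|x-y|$ on $B(0,R)$. Suppose probability measures $\mu,\nu$ on $B(0,R)$ have the same moments of degree less than $L$, where $L\ge R^2$. Expanding the exponential gives
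$$\|\mu-\nu\|_*^2\le4\sum_{j\ge L}R^{2j}/j!\le4(eR^2/L)^L.\tag{7}$$
When $f=\phi$, the table mean is sufficient. Hence $\Delta(P_\mu^{(k)},P_\nu^{(k)})=\Delta(\mu_k*\phi,\nu_k*\phi)$, where $\mu_k,\nu_k$ are the dilations of $\mu,\nu$ by $\sqrt k$.

## 3. An estimator of the base measure

### 3.1 A second-moment bound uniform in $G$

Fix $\omega$ and put $\Psi(s)=(1-sw)^{-\alpha}/A(s)$. Write $\oint$ for the average over the circle $|s|=r$, where $0<r<1$, and put $h=1-r^2$.

**Lemma 5.** For $|s|=r$ we have $E|\Psi(s)|^2\le h^{-\alpha}$. Moreover, with $C$ depending only on $\alpha$,
$$\oint E\frac{|\Psi(s)|^2}{|1-sw|^2}\le Ch^{-1-\alpha}\log^2(e/h).$$

*Proof.* Put
$$g=(1-se_\omega)^{-1},\qquad X=Q|g|^2,\qquad F(s)=2Qg-1=\int\frac{1+se_\omega}{1-se_\omega}\,dQ .$$
Then $\operatorname{Re}F=hX$. For $a\in\{0,2\}$, apply (5) with $v=|g|^2$ and $\Phi(\mu)=\mu(1)^{\alpha+a}|\mu(1/g)|^{-2\alpha-a}$. Since $e^{\alpha G\log v}=|A(s)|^2$ and $v/g=\bar g$, we obtain
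$$E\frac{|\Psi(s)|^2}{|1-sw|^a}=E\Big[\Big(\frac X{|Qg|^2}\Big)^\alpha\Big(\frac X{|Qg|}\Big)^a\Big].$$
We have $|Qg|^2\ge(1+hX)^2/4\ge hX$, which proves the first claim. Also $X/|Qg|=2h^{-1}\operatorname{Re}F/|1+F|$. It therefore suffices to prove
$$E\oint\Big(\frac{\operatorname{Re}F}{|1+F|}\Big)^2\le Ch\log^2(e/h).\tag{8}$$

Let $F_N$ be the contribution to the integral defining $F$ from the first $N$ stick-breaking atoms of $Q$. The remaining mass $R_N$ satisfies $ER_N^2=(\alpha/(\alpha+2))^N\le h^3$ for $N=\lceil C\log(e/h)\rceil$. We have $|F-F_N|\le4R_N/h$, and $z\mapsto\operatorname{Re}z/|1+z|$ is 2-Lipschitz on the right half-plane. So it suffices to prove (8) for $F_N$.

The rational function $F_N$ has at most $N$ poles, all on the unit circle. Its real part is positive inside the circle and negative outside, including at infinity. Hence its zeros also lie on the circle, and there are as many zeros as poles. Let $\mathcal Z$ list these at most $2N$ points.

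Put $s^*=1/\bar s$, so that $F_N(s^*)=-\overline{F_N(s)}$. For $|z|=1$, the number $r(s^*-z)/(s-z)$ has modulus one and differs from $1$ by at most $2h/|s-z|$. The ratio $F_N(s^*)/F_N(s)$ is the product of these numbers over the zeros, divided by their product over the poles. Therefore
$$\frac{\operatorname{Re}F_N}{|1+F_N|}\le\frac{\operatorname{Re}F_N}{|F_N|}=\frac12\Big|1-\frac{F_N(s^*)}{F_N(s)}\Big|\le\sum_{z\in\mathcal Z}\frac h{|s-z|}.$$
Since $\oint|s-z|^{-2}=1/h$, the mean square of the right side is at most $4N^2h$. ∎

### 3.2 Estimating high frequencies

Choose $\tau>0$ with $\Lambda:=\sup_{|\omega|\le\tau}|\varphi_f(\omega)|^{-2}<\infty$, and fix $|\omega|\le\tau$. Within a group put $Z_j=e_\omega(Y_j)/\varphi_f(\omega)$, so that $E[Z_j\mid Q]=w$.

For $0\le k\le n$, let $U_k$ be the average of $\prod_{j\in I}Z_j$ over the $k$-element subsets $I$ of $\{1,\dots,n\}$. Let $\bar U_k$ be the average of $U_k$ over the $m$ groups. With $c_k=\alpha(\alpha+1)\cdots(\alpha+k-1)/k!$, set
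$$\tilde A(s)=\sum_{k=0}^nc_k\bar U_ks^k .$$
Its coefficients are unbiased for those of $A$ up to degree $n$. Write $[s^k]$ for the coefficient of $s^k$. By (4), $\varphi_G(k\omega)=\alpha^{-1}[s^k](sA'/A)$. We therefore define $\tilde\varphi_k(\omega)$ as the projection of $\alpha^{-1}[s^k](s\tilde A'/\tilde A)$ onto the closed unit disc.

For a sufficiently large $C_0=C_0(\alpha)$, put
$$\mathcal N_K=\sum_{j=0}^K\frac{(C_0\Lambda K^2/n)^j}{j!}\le\min\big(e^{C_0\Lambda K^2/n},\ \Lambda^Ke^{C_0K^2/n}\big).\tag{9}$$

**Lemma 6.** If $K\le n$ is a power of two, then for every $G$ and every $m\ge1$,
$$E\sum_{k=1}^K|\tilde\varphi_k(\omega)-\varphi_G(k\omega)|^2\le CK^{1+\alpha}\log^2(eK)\,\mathcal N_K/m .$$

*Proof.* Write $\tilde A/A=1+\mathcal E$ with $\mathcal E=\sum_{k\ge1}\epsilon_ks^k$. For $1\le k\le n$, the coefficient $\epsilon_k$ is the average of $m$ independent copies of the centred variable
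$$b_k=[s^k]\Big(A(s)^{-1}\sum_{l\le n}c_lU_ls^l\Big).$$

*Step 1: the linear term.* Let $V_j$ be the average of $\prod_{i\in I}(Z_i-w)$ over $j$-element subsets $I$. Given $Q$, the $V_j$ are orthogonal and $E[|V_j|^2\mid Q]\le\Lambda^j/\binom nj$. Hoeffding's decomposition $U_l=\sum_j\binom ljw^{l-j}V_j$ gives
$$b_k=\sum_{j\le k}V_j\,[s^k]\Psi_j,\qquad \Psi_j(s)=c_j\Big(\frac s{1-sw}\Big)^j\Psi(s).$$
With $g$ as in Lemma 5, logarithmic differentiation gives
$$s\Psi_j'=\Psi_j\cdot\Big(\frac{j+\alpha}{1-sw}-\alpha\,Gg\Big).$$
Since $\oint|Gg|^2\le1/h$, Parseval's identity and both parts of Lemma 5 give, for every $r\in(0,1)$,
$$E\sum_{k\le K}k^2\big|[s^k]\Psi_j\big|^2\le Cr^{-2K}c_j^2(j+1)^2\Big(\frac r{1-r}\Big)^{2j}h^{-1-\alpha}\log^2(e/h).$$
Take $r=K/(K+j+1)$. Then $r^{-2K}\le e^{2j+2}$, $r/(1-r)=K/(j+1)$ and $h\ge1/(K+1)$. The factor $c_j$ grows at most polynomially in $j$, and
$$\binom nj^{-1}\Big(\frac K{j+1}\Big)^{2j}\le\frac{(K^2/n)^j}{j!}.$$
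Summing over $j\le K$ yields
$$E\sum_{k\le K}k^2|\epsilon_k|^2\le CK^{1+\alpha}\log^2(eK)\,\mathcal N_K/m.\tag{10}$$

*Step 2: the nonlinearity.* Apply Cauchy–Schwarz on each dyadic block $L/2<k\le L$ with $L\le K$, and use (10) with $L$ in place of $K$. Summing the resulting geometric series in $L^2$ gives
$$E\Big(\sum_{k\le K}|\epsilon_k|\Big)^2\le CK^\alpha\log^2(eK)\,\mathcal N_K/m.\tag{11}$$
We have $s\tilde A'/\tilde A-sA'/A=s\mathcal E'/(1+\mathcal E)$.

If $\sum_{k\le K}|\epsilon_k|\le1/2$, the coefficients of $1/(1+\mathcal E)$ up to degree $K$ have $\ell^1$ norm at most $2$. By Young's convolution inequality, the sum in the lemma is then at most $4\alpha^{-2}\sum_{k\le K}k^2|\epsilon_k|^2$, and (10) applies.

Otherwise the sum is at most $4K$. By Markov's inequality, this case has probability at most four times the bound in (11). ∎

**Proposition 7.** Let $K\le n$ be a power of two and $T=\tau K/2$. For every $m\ge1$ there is an estimator $\tilde G\in\mathcal P(\Theta)$ such that, for every $G$,
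$$E_G\|\varphi_{\tilde G}-\varphi_G\|_T^2\le C\tau^d(1+\tau^{-2})\,K^{D-2}\log^3(eK)\,\mathcal N_K/m .$$

*Proof.* Let $S_1=\{|\xi|\le\tau/2\}$, and let $S_L=\{\tau L/4<|\xi|\le\tau L/2\}$ for $L=2,4,\dots,K$. For $\xi\in S_L$, let $\tilde\varphi(\xi)$ be the average of $\tilde\varphi_k(\xi/k)$ over the integers $k\in[L/2,L]$. Convexity, the substitution $\xi=k\omega$ and Lemma 6 give
$$E\int_{S_L}|\tilde\varphi-\varphi_G|^2\le2L^{d-1}\int_{|\omega|\le\tau}E\sum_{k\le L}|\tilde\varphi_k(\omega)-\varphi_G(k\omega)|^2d\omega\le C\tau^dL^{d+\alpha}\log^2(eL)\frac{\mathcal N_K}m.$$
On $S_L$ the weight $(1+|\xi|^2)^{-1}$ is at most $16(1+\tau^{-2})L^{-2}$. Summing over $L$ proves the stated bound for $E\|\tilde\varphi-\varphi_G\|_T^2$.

Let $\tilde G$ be a measurable minimiser of $\|\varphi_{G'}-\tilde\varphi\|_T$ over the compact set $\mathcal P(\Theta)$. Then $\|\varphi_{\tilde G}-\varphi_G\|_T\le2\|\tilde\varphi-\varphi_G\|_T$. ∎

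Since $\varphi_f$ is continuous and $\varphi_f(0)=1$, some $\tau=\tau_0>0$ has $\Lambda\le4$. Then $\mathcal N_K\le C$ for $K\le\sqrt n$. Round $K$ down to a power of two and use (6). For every number $N\ge1$ of groups and every $K\in[1,\sqrt n]$, we get
$$\mathcal R(N,n)\le C\Big(\frac1K+\sqrt{\frac{K^{D-2}\log^3(eK)}N}\Big).\tag{12}$$
Taking $N=m$ and $K=\max\{1,\min(\sqrt n,(m/\log^3m)^{1/D})\}$ proves the upper bound in Theorem 3.

## 4. The posterior

### 4.1 From tests to posterior risk

We combine the classical amplification of tests over independent blocks with the information bound of Barron [2].

Let $\mathbb P$ be the joint law of $Y\sim P_{G_0}^{\otimes m}$ and $G\sim\Pi(\cdot\mid Y)$. Put $W=W_1(G,G_0)$ and
$$\mathcal K=\mathrm{KL}\Big(P_{G_0}^{\otimes m}\,\Big\|\int P_G^{\otimes m}\,\Pi(dG)\Big).$$
Call $\rho$ *testable with $N$ groups* if some test based on $N$ groups has error probability at most $1/4$ under $G_0$ and under every $G$ with $W_1(G,G_0)>\rho$. If an estimator has maximum risk at most $\rho$, then $8\rho$ is testable: reject when $W_1(\tilde G,G_0)>4\rho$.

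**Lemma 8.** Let $B\le m$ be a positive integer, and let $\rho$ be testable with $\lfloor m/B\rfloor$ groups. Then $\mathbb P(W>\rho)\le16(1+\mathcal K)/B$.

*Proof.* Run the test on $B$ disjoint blocks of groups and take a majority vote. By Hoeffding's inequality, both error probabilities are at most $e^{-B/8}$. Let $E$ be the event that the vote accepts $G_0$ and $W>\rho$.

Under the law $\mathbb Q=\Pi(dG)P_G^{\otimes m}(dY)$ we have $\mathbb Q(E)\le e^{-B/8}$. The conditional law of $G$ given $Y$ is the same under $\mathbb P$ and $\mathbb Q$, so $\mathrm{KL}(\mathbb P\|\mathbb Q)=\mathcal K$. Data processing gives $\mathbb P(E)\log(1/\mathbb Q(E))\le\mathcal K+\log2$. Hence $\mathbb P(W>\rho)\le e^{-B/8}+8(\mathcal K+\log2)/B$. ∎

Suppose now that $\rho(x)=a_0+a_1x^{-1/4}+a_2x^{-1/2}$ with $a_0,a_1\ge0$ and $a_2\ge1$, and that $\rho(N)$ is testable with $N$ groups for every $N\ge1$. Suppose also that $\mathcal K\le C\kappa$ with $\kappa\ge1$. Taking $B=\lceil t\kappa\rceil$ gives
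$$\mathbb P\big(W>C\sqrt t\,\rho(m/\kappa)\big)\le C/t\qquad(t\ge1).$$
When $B>m$ this holds trivially, because then $\sqrt t\,\rho(m/\kappa)\ge1$ and $W$ is bounded. Integrating the tail,
$$\mathcal B(G_0)\le\|W\|_{L^{3/2}(\mathbb P)}\le C\rho(m/\kappa).\tag{13}$$

### 4.2 Prior mass

**Lemma 9.** Let $1/(mn)\le\delta\le1$, and let the support of $G_*\in\mathcal P(\Theta)$ have $\delta$-packing number $J$. Then
$$\mathcal K\le CJ\log(mn)+m\sup\{\mathrm{KL}(P_{G_0}\|P_{G_1}):W_\infty(G_1,G_*)\le2\delta\}.$$

*Proof.* Put $\epsilon=1/(mn)$. Take a maximal packing $x_1,\dots,x_J$, and note that $J\le C\epsilon^{-d}$. Let $q_j$ be the $G_*$-mass of the nearest-point cell of $x_j$. Let $B_j=B(x_j,\delta/3)$, and let $B_0$ be the rest of $\Theta$.

Under $\Pi$ we can write $G(B_j)=X_j/\sum_lX_l$, with independent gamma variables $X_j$ of shapes $\gamma H(B_j)\le\gamma$. For $j\ge1$ the shapes are at least $c\epsilon^d$, by (H). A gamma density of shape $a\le\gamma$ is at least $ca\min(x,1)^\gamma$ on $(0,3]$. So each of the independent events
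$$X_0\le\epsilon,\qquad q_j+\epsilon/J\le X_j\le q_j+2\epsilon/J\quad(1\le j\le J)$$
has probability at least $\epsilon^C$. It follows that
$$\mathcal U=\{G:G(B_j)\ge(q_j+\epsilon/J)/(1+3\epsilon)\text{ for all }j\ge1\}$$
has prior probability at least $\epsilon^{CJ}$.

For $G\in\mathcal U$, the measure $G_1=\sum_jq_jG(\cdot\mid B_j)$ satisfies $W_\infty(G_1,G_*)\le2\delta$ and $G\ge G_1/(1+3\epsilon)$. A group has at most $n$ tables, so $P_G\ge(1+3\epsilon)^{-n}P_{G_1}$. Hence $\mathrm{KL}(P_{G_0}\|P_G)\le\mathrm{KL}(P_{G_0}\|P_{G_1})+3/m$.

Finally, Jensen's inequality gives $\mathcal K\le-\log\Pi(\mathcal U)+m\sup_{G\in\mathcal U}\mathrm{KL}(P_{G_0}\|P_G)$. ∎

### 4.3 Proof of Theorem 1

By (12) and (13), inequality (1) follows once we show $\mathcal K\le C\kappa$. The second assertion then follows by taking $K=\min(\sqrt n,(m/(\kappa\log^3m))^{1/D})$; it is trivial if this number is below $1$.

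*Cases (a) and (b).* Take $G_*=G_0$ in Lemma 9. By (2), (K) and joint convexity, $\mathrm{KL}(P_{G_0}\|P_{G_1})\le Cn\delta^p$. Therefore
$$\mathcal K\le C\big(J(\delta)\log(mn)+mn\delta^p\big).$$
Choose $\delta=(\log(mn)/(mn))^{1/(b+p)}$ in case (a), and $\delta=1/(mn)$ in case (b).

*Case (c).* We match moments, as in [5], at scale $n^{-1/2}$. Partition $\Theta$ into $O(n^{d/2})$ cells $I$ of diameter at most $n^{-1/2}$. Write $G_0=\sum_Iq_IG_{0,I}$, with $G_{0,I}$ a probability measure on $I$.

Let $L=\lceil C_1\log(mn)\rceil$ with $C_1$ large. By Carathéodory's theorem, some probability measure $G_{*,I}$ on the closure of $I$, with at most $L^d+1$ atoms, has the same moments of degree less than $L$ as $G_{0,I}$. Apply Lemma 9 to $G_*=\sum_Iq_IG_{*,I}$ with $\delta=1/(mn)$. Then $J\log(mn)\le C\kappa$.

Any $G_1$ with $W_\infty(G_1,G_*)\le2\delta$ can be written as $\sum_Iq_IG_{1,I}$ with $W_\infty(G_{1,I},G_{*,I})\le2\delta$. Fix $I$ and $k\le n$. Put the origin at the mean of $G_{1,I}$ and dilate by $\sqrt k$. This sends $G_{0,I},G_{*,I},G_{1,I}$ to measures $\mu_0,\mu_*,\mu_1$ on $B(0,5)$, with $\mu_1$ centred.

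Jensen's inequality gives $\mu_1*\phi\ge e^{-25/2}\phi$. Bounding KL by $\chi^2$ and using (7),
$$\mathrm{KL}(\mu_0*\phi\,\|\,\mu_1*\phi)\le C\|\mu_0-\mu_*\|_*^2+C\|\mu_*-\mu_1\|_*^2\le C\big((25e/L)^L+n\delta^2\big)\le\frac C{mn}.$$
Joint convexity and (2) give $m\,\mathrm{KL}(P_{G_0}\|P_{G_1})\le C$. ∎

### 4.4 Proof of Theorem 2

Let $G_0=\sum_{j=1}^k\beta_j\delta_{\theta^j}$. Case (b) above gives $\mathcal K\le C\log(mn)$. By (13), it suffices to show that $C(N^{-1/2}+n^{-1/2}N^{-1/4})$ is testable with $N$ groups.

For a small fixed $t>0$, the map $z(\theta)=(\sin t\theta_1,\dots,\sin t\theta_d)$ is bi-Lipschitz on $\Theta$. Moreover, every polynomial $u$ of degree at most $2k$ in $z$ is a combination of functions $e_\omega$ with $|\omega|\le\tau_0$. So there is a bounded real function $\tilde u$ with $\int\tilde uf_\theta=u(\theta)$.

Choose such polynomials $\ell_j$ with $\ell_j(\theta^l)=\mathbf 1\{j=l\}$. For $\mathbf i\in\{1,\dots,d\}^k$, put $u_{\mathbf i}=\prod_j(z-z(\theta^j))_{i_j}$. Let $\varrho(\theta)$ be the distance from $\theta$ to the support of $G_0$. Then
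$$\sum_{\mathbf i}u_{\mathbf i}^2=\prod_j|z-z(\theta^j)|^2\ge c\varrho^2 .$$
Also, $\ell_j$ differs from the indicator of the nearest-point cell of $\theta^j$ by at most $C\varrho$. Moving every point to its nearest atom therefore gives
$$W_1(G,G_0)\le C\Big(\sum_{\mathbf i}Gu_{\mathbf i}^2\Big)^{1/2}+C\sum_j|G\ell_j-\beta_j|.\tag{14}$$

For $n\ge2$, put $S=\sum_{\mathbf i}E(Qu_{\mathbf i})^2$. The Dirichlet second-moment formula gives $S\ge(1+\alpha)^{-1}\sum_{\mathbf i}Gu_{\mathbf i}^2$. The one-group statistic
$$\tilde S=\sum_{\mathbf i}\binom n2^{-1}\sum_{l<l'}\tilde u_{\mathbf i}(Y_l)\tilde u_{\mathbf i}(Y_{l'})$$
has mean $S$, and Hoeffding's decomposition gives $E\tilde S^2\le C(S+n^{-2})$. For $n=1$, put $S=\sum_{\mathbf i}Gu_{\mathbf i}^2$ and use its bounded unbiased estimator, which satisfies the same bound. In both cases $S=0$ under $G_0$.

Average $\tilde S$ and $\tilde\ell_j(Y_1)$ over $N$ groups, obtaining $\bar S$ and $\bar\ell_j$. Reject if
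$$\bar S>C_1\Big(\frac1N+\frac1{n\sqrt N}\Big)\qquad\text{or}\qquad\sum_j|\bar\ell_j-\beta_j|>\frac{C_1}{\sqrt N}.$$
For large $C_1$, Chebyshev's inequality bounds the error probability by $1/4$ under $G_0$. It does the same whenever $S$ or $\sum_j|G\ell_j-\beta_j|$ exceeds twice its threshold. Now apply (14). ∎

## 5. Upper bounds in Theorem 4

We may assume that $m$ is large.

**Part (i).** Put $\ell=c_0\log m$ and $\tau=\max(1,\sqrt{\ell/n})$. Let $K$ be the largest power of two not exceeding $\min(n,\sqrt{n\ell})$. Then $T=\tau K/2\asymp\sqrt{n\ell}$ and $\Lambda=e^{\tau^2}$.

Use the first bound in (9) if $n\ge\ell$, and the second if $n<\ell$. In both cases $\mathcal N_K\le e^{C\ell}$. Choose $c_0\le1$ so small that $\mathcal N_K\le m^{\min(\eta/2,1/8)}$.

*Case $n\ge\ell$.* Here $K^D\le m^{1-\eta}\ell^{D/2}$. Proposition 7 and (6) give $\mathcal R(m,n)\le C/K\asymp\rho_{m,n}$.

*Case $n<\ell$.* Here $1\le T\le\log m$. Put $u=\varphi_{\tilde G}-\varphi_G$. Proposition 7 gives $E\|u\|_T^2\le m^{-3/4}$. So $\|u\|_T^2\le m^{-1/2}$ outside an event of probability at most $m^{-1/4}$, which contributes $o(\rho_{m,n})$ to the risk. We work outside that event.

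Choose $R\ge1$ with $\Theta\subset B(0,R)$. Since $u$ is $2R$-Lipschitz, its supremum $y$ on $\{|\xi|\le T\}$ satisfies $cy^{d+2}\le(1+T^2)\|u\|_T^2$. Hence $y\le m^{-2\zeta}$, where $\zeta=1/(6d+12)$.

We extrapolate this bound to a larger ball. Set
$$L=\Big\lfloor\frac{\zeta\log m}{\log(1+(\log m)/T)}\Big\rfloor\asymp\frac1{\rho_{m,n}},\qquad S=\frac L{4eR}.$$
On any line through the origin, $u$ differs from its Taylor polynomial of degree $L-1$ by at most $2(eR|\xi|/L)^L$. Suppose $S>T$. By the extremal property of Chebyshev polynomials, the supremum of that polynomial on $[-S,S]$ is at most $(2S/T)^L$ times its supremum on $[-T,T]$. Since $2S\le\log m$, we have $(2S/T)^L\le m^\zeta$. Thus
$$\sup_{|\xi|\le S}|u(\xi)|\le(2S/T)^L\big(m^{-2\zeta}+2(eRT/L)^L\big)+2\cdot4^{-L}\le m^{-\zeta}+4\cdot2^{-L}.$$
The final bound also holds if $S\le T$. Applying (6) with cutoff $S$ gives $W_1(\tilde G,G)\le C/L$.

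**Part (ii).** Take $\kappa$ from Theorem 1(c), $B=\lceil\kappa m^{\eta/2}\rceil$ and $N=\lfloor m/B\rfloor$. Since $D+d\ge3$, the hypothesis gives $n^{(D+d)/2}\le m^{1-3\eta/2}$. Hence
$$N\ge m^{1-\eta}n^{-d/2}\ge m^{\eta/2}n^{D/2}.$$
So $\log N\asymp\log m$ and $n\le N^{2/D-\eta/D}$. Part (i) and Lemma 8 give $\mathbb P(W>C\rho_{m,n})\le Cm^{-\eta/2}$.

By (12) and (13) with $K=\sqrt n$, we have $\|W\|_{L^{3/2}(\mathbb P)}\le Cn^{-1/2}$. Hölder's inequality now gives
$$\mathcal B(G_0)\le C\rho_{m,n}+Cn^{-1/2}m^{-\eta/6}\le C\rho_{m,n}.\qquad∎$$

## 6. Lower bounds

After a translation, assume $[-a_0,a_0]^d\subset\Theta$ with $0<a_0\le1$. We may again take $m$ large.

### 6.1 Two-point bounds

**The term $m^{-1/2}$.** Let $G_t=(\frac12+t)\delta_\theta+(\frac12-t)\delta_{\theta'}$ with $\theta\ne\theta'$. The data depend on $t$ only through $m$ beta variables with parameters $\alpha(\frac12\pm t)$. For small $t$, their divergence from the case $t=0$ is at most $Cmt^2$. Le Cam's lemma gives $\mathcal R(m,n)\ge cm^{-1/2}$.

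**A pair with matching moments.** Let $L\ge2$ and $a\le a_0$, and let $j$ be uniform on $\{0,\dots,L-1\}$. On the first coordinate axis, let $\mu$ be the law of $a\cos(2j\pi/L)$ and $\nu$ the law of $a\cos((2j+1)\pi/L)$.

Both sets of angles integrate trigonometric polynomials of degree less than $L$ exactly. So $\mu$ and $\nu$ have the same moments of degree less than $L$. A fixed fraction of the mass of $\nu$ lies at distance at least $ca/L$ from the support of $\mu$. Hence $W_1(\mu,\nu)\ge ca/L$.

**The lower bound in Theorem 4.** Here $n\le m$. By (2) and (7), if $L\ge na^2$,
$$\mathrm{TV}(P_\mu^{\otimes m},P_\nu^{\otimes m})\le mn\,(ena^2/L)^{L/2}.$$
Put $x=\sqrt{(\log m)/n}$.

- If $x\le1$, take $a=a_0x$ and $L=\lceil C_1\log m\rceil$. Then $ena^2/L\le1/e$ for large $C_1$.
- If $x>1$, take $a=a_0$ and $L=\lceil C_1\log m/\log(1+x)\rceil$. Then $L/n\ge C_1x$, so $ena^2/L\le1/(1+x)$ for large $C_1$.

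In both cases the total variation is at most $m^{2-C_1/2}\le1/2$, and $a/L\asymp\rho_{m,n}$. Le Cam's lemma completes the proof of Theorem 4.

**The term $n^{-1/2}$ under (S).** We claim that any probability measures $\mu,\nu$ on $B(0,a)$ with the same moments of degree less than $L$ satisfy
$$\mathrm{TV}(P_\mu^{(k)},P_\nu^{(k)})\le C_L(a\sqrt k)^L.\tag{15}$$
Take an $L$th derivative of $\theta\mapsto f_\theta^{\otimes k}$ in a unit direction, and divide it by $f_\theta^{\otimes k}$. Group the terms of the Leibniz expansion according to the set of factors that are differentiated. There are at most $k^L$ groups, and by (S) each has norm at most $C_L$ in $L^2(f_\theta^{\otimes k})$. Different groups are orthogonal, because $\int\partial^\beta f=0$ for $\beta\ne0$. So the derivative has $L^1$ norm at most $C_Lk^{L/2}$, and Taylor's formula proves (15).

Use the pair above with $a=a_0n^{-1/2}m^{-\eta}$ and a fixed $L>(A+2)/\eta$. By (2) and (15), the total variation between the two laws of the data is at most $C_Lm^{1+A-\eta L}$, which tends to zero. Hence $\mathcal R(m,n)\ge cm^{-\eta}n^{-1/2}$.

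### 6.2 The term $m^{-1/(d+\alpha)}$

On a small cube, a smooth kernel reveals only finitely many moments of $Q$, up to a negligible error. We show that oscillations of $G$ at scale $h$ change the law of these moments by only about $h^\alpha$ in total variation.

Fix an integer $k\ge1$ and $\eta\in(0,1/4)$. Let $v(x)\in\mathbb R^q$ list the monomials of degree less than $k$ on $[0,1]^d$, including the constant. Let $\mathcal L_G$ be the law of $\Gamma v$, where $\Gamma$ is the gamma process with shape measure $\alpha G$.

Let $\psi\ne0$ be smooth and supported in $(0,1)^d$, with $|\psi|\le1/2$, and orthogonal to all polynomials of degree less than $L$. A multiple of an $L$th derivative of a bump function will do.

For $1/h\in\mathbb N$, divide $[0,1]^d$ into cubes of side $h$ with lower corners $x_I$. For signs $\sigma_I=\pm1$, let $G_\sigma$ have density
$$1+\sum_I\sigma_I\,\psi\big((x-x_I)/h\big).$$
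Let $U$ be the uniform law on $[0,1]^d$, and let $\|\cdot\|$ denote the total variation norm.

**Lemma 10.** If $L$ is large enough in terms of $k,d,\alpha,\eta$, then for all small $h$ and all $\sigma$,
$$\|\mathcal L_{G_\sigma}-\mathcal L_U\|\le Ch^{\alpha(1-4\eta)}.$$

*Proof.* Put $\epsilon=h^{1-2\eta}$ and $\delta=h^{1-\eta}$, and fix an integer $r\ge\alpha/\eta$. Let $T_y$ denote translation by $y\in\mathbb R^q$.

*Step 1: most of $\mathcal L_G$ is smooth at scale $\epsilon$.* We show that every $G$ with density at most $2$ satisfies
$$\|(\mathrm{Id}-T_y)^r\mathcal L_G\|\le C\epsilon^{\alpha(1-2\eta)}+C(|y|/\epsilon)^r.\tag{16}$$

Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Split the Poisson process defining $\Gamma$ into two independent parts, by multiplying its intensity by $\chi(\xi/\epsilon)$ and by $1-\chi(\xi/\epsilon)$.

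The first part has a Poisson number of points $(\xi_j,x_j)$, with mean $\lambda=\alpha\log(1/\epsilon)+O(1)$. The locations $x_j$ are iid with law $G$. Independently, the jumps $\xi_j$ are iid with density
$$\pi_\epsilon(\xi)=\lambda^{-1}\alpha\,\chi(\xi/\epsilon)\,\xi^{-1}e^{-\xi}.$$
Differentiating shows that $\|\pi_\epsilon^{(j)}\|_1\le C_j\epsilon^{-j}$.

Nonzero polynomials vanish only on null sets. By compactness of the unit sphere, there is therefore $b>0$ such that $U\{x:|u\cdot v(x)|\le b\}\le\eta/2$ for all unit vectors $u$.

Scan the locations in order. Keep $x_j$ if $v(x_j)$ is at distance more than $b$ from the span of the vectors already kept. Until $q$ points have been kept, each point is kept with conditional probability at least $1-\eta$. So the probability of keeping fewer than $q$ points is at most
$$P\big(\mathrm{Poisson}((1-\eta)\lambda)<q\big)\le C\lambda^qe^{-(1-\eta)\lambda}\le C\epsilon^{\alpha(1-2\eta)}.$$
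This event accounts for the first term of (16).

Otherwise the kept vectors form a $q\times q$ matrix $V$ with bounded entries and $|\det V|\ge b^q$. Hence $V^{-1}$ is bounded. Condition on everything except the $q$ kept jumps. The selection depended only on the locations, so $\Gamma v=V\boldsymbol\xi+\text{const}$, where $\boldsymbol\xi$ has density $\pi_\epsilon^{\otimes q}$. The $r$th difference of this conditional law has norm at most
$$\big\|(V^{-1}y\cdot\nabla)^r\pi_\epsilon^{\otimes q}\big\|_1\le C(|y|/\epsilon)^r.$$
This proves (16).

*Step 2: the two laws nearly agree after smoothing at scale $\delta$.* By (3), the characteristic function of $\mathcal L_G$ at $u\in\mathbb R^q$ is $\exp(-\alpha G\log(1-iu\cdot v))$. Since $|1-iu\cdot v|\ge1$, the exponent has nonpositive real part. For the same reason, the $L$th derivatives of $x\mapsto\log(1-iu\cdot v(x))$ are bounded by $C(1+|u|)^L$.

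Taylor expansion on each cube and the vanishing moments of $\psi$ now show that the characteristic functions of $\mathcal L_{G_\sigma}$ and $\mathcal L_U$ differ by at most $Ch^L(1+|u|)^L$.

Let $\nu_j=N(0,j^2\delta^2I_q)$ for $1\le j\le r$. By Fourier inversion, the density of $(\mathcal L_{G_\sigma}-\mathcal L_U)*\nu_j$ is bounded in absolute value by $Ch^L\delta^{-L-q}\le Ch^{\eta L-q}$. Since $|\Gamma v|\le C\Gamma(1)$ has moments of all orders, both smoothed laws put mass at most $Ch^\alpha$ outside the ball of radius $1/h$. If $\eta L\ge2q+\alpha$, it follows that
$$\|(\mathcal L_{G_\sigma}-\mathcal L_U)*\nu_j\|\le Ch^\alpha.\tag{17}$$

*Step 3: combination.* For $y\sim\nu_1$, the binomial formula gives
$$\mathcal L_G=E_y(\mathrm{Id}-T_y)^r\mathcal L_G-\sum_{j=1}^r(-1)^j\binom rj\mathcal L_G*\nu_j.$$
Subtract this identity for $U$ from the one for $G_\sigma$, and apply (16) and (17). The result is at most
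$$C\big(h^{\alpha(1-2\eta)^2}+h^{\eta r}+h^\alpha\big)\le Ch^{\alpha(1-4\eta)}.\qquad∎$$

**End of the proof of Theorem 3.** Let $a=a_0m^{-\eta}$ and choose $k\ge(A+1)/\eta$. Dilate $G_\sigma$ and $U$ by the factor $a$, so that they lie in $\mathcal P(\Theta)$. Let $p_\sigma$ and $p_U$ be the resulting densities of one group.

*Total variation.* By Lemma 10, the two gamma processes can be coupled so that their vectors $\Gamma v$ agree except with probability $Ch^{\alpha(1-4\eta)}$. When they agree, the normalised and dilated measures $Q,Q'$ have the same moments of degree less than $k$. Then (15), applied to a single observation, gives $\mathrm{TV}(Q*f,Q'*f)\le Ca^k$. Since $na^k\le1/m$,
$$\|p_\sigma-p_U\|_1\le C\big(h^{\alpha(1-4\eta)}+1/m\big).$$

*Divergence.* The number of tables is a sum of independent Bernoulli variables with means $\alpha/(\alpha+j)$, $0\le j<n$. The density of $G_\sigma$ has squared $L^2$ norm at most $5/4$. Revealing the tables and their labels therefore gives
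$$\int p_\sigma^2/p_U\le E(5/4)^{\#\text{tables}}\le Cn^{\alpha/4}.$$
For $t\ge e$ and $x\ge0$, we have $x\log x-x+1\le(|x-1|+x^2/t)\log t$, as one checks separately for $x\le t$ and $x>t$. Apply this with $x=p_\sigma/p_U$ and $t=m^{1+A\alpha}$, and integrate against $p_U$. This gives
$$m\,\mathrm{KL}(p_\sigma\|p_U)\le C\big(mh^{\alpha(1-4\eta)}+1\big)\log m.\tag{18}$$

*Separation.* By the Varshamov–Gilbert lemma, there are $\exp(ch^{-d})$ sign vectors at pairwise Hamming distance at least $h^{-d}/8$. For two of them, the function $h\sum_I(\sigma_I-\sigma_I')\psi((x-x_I)/h)$ is $C$-Lipschitz. Integrating it against $G_\sigma-G_{\sigma'}$ shows that $W_1(G_\sigma,G_{\sigma'})\ge ch$. After dilation the separation is at least $cah$.

Take $1/h=\lceil C_1(m\log m)^{1/(d+\alpha-4\alpha\eta)}\rceil$ with $C_1$ large. Then (18) is at most a small multiple of $h^{-d}$, and Fano's lemma gives
$$\mathcal R(m,n)\ge cah\ge c\,m^{-\eta}(m\log m)^{-1/(d+\alpha-4\alpha\eta)}.$$
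Since $\eta$ can be taken arbitrarily small, this bound and those of Section 6.1 prove Theorem 3. ∎
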